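# Hordes vs Local Faults: Optimally Short, Thin and Lanky Spanners for Doubling Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Li and Ning constructed $k$-fault-tolerant $(1+\epsilon)$-spanners for doubling metrics with degree $O(k^2)$, hop-diameter $O(\log n)$ and lightness $O(k^3\log n)$. Solomon improved the degree to $O(k)$ and the lightness to $O(k^2+k\log n)$. These spanners tolerate $k$ failures in the entire network.

We let failures occur everywhere at once: each surviving point may lose $k$ neighbors and $f\le k$ further edges, and up to $m$ points may fail in total. We determine the optimal degree and lightness for every hop-diameter up to $\log(n/k)$, within a constant factor in the hop-diameter. In particular, Solomon's bounds can be kept with no limit on the total number of failed points. They can also be kept when $k$ points and an arbitrary subgraph of maximum degree $k$ fail.

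## 1 Introduction

Let $(X,d)$ be a metric space with $n$ points, and let $H$ be a graph on $X$ whose edges are weighted by $d$. We call $H$ a *$t$-spanner with hop-diameter $h$* if any two points $x,y$ are joined by a path of length at most $t\cdot d(x,y)$ with at most $h$ edges. Its *lightness* is its weight divided by the weight of a minimum spanning tree (MST). The *doubling dimension* $\dim$ is the least number such that $2^{\dim}$ balls of radius $r/2$ always suffice to cover a ball of radius $r$.

The usual notion of fault tolerance allows $k$ failed points, however large the network is. It forces degree above $k$ for a purely local reason: a point must not lose all its neighbors. It is therefore natural to ask what can be achieved when failures are bounded only locally.

Fix integers $0\le f\le k\le m$ with $1\le k\le n-2$. An *$(m,k,f)$-pattern* for $H$ consists of a set $S$ of at most $m$ failed points and a set $F$ of failed pairs, such that every *survivor* $x\in X\setminus S$

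- has at most $k$ of its $H$-neighbors in $S$, and
- belongs to at most $f$ pairs of $F$.

We call $H$ an *$(m,k,f)$-tolerant $t$-spanner with hop-diameter $h$* if the following holds for every such pattern. Any two survivors $x,y$ with $\{x,y\}\notin F$ are joined in $H-S-F$ by a path of length at most $t\cdot d(x,y)$ with at most $h$ edges. In particular, $H-S-F$ preserves all distances of the surviving complete graph within a factor $t$.

Ordinary $k$-vertex-fault tolerance is the weakest case, $(k,k,0)$. The strongest case is $(n,k,k)$.

**Our Contributions.** Put $N:=n/k$, and take logarithms to base 2. Define $A_0(x)=2x$, $A_{j+1}(0)=1$ and $A_{j+1}(x)=A_j(A_{j+1}(x-1))$. Let $\alpha_j(N)$ be the least integer $x\ge0$ with $A_j(x)\ge N$. Thus $\alpha_1(N)=\lceil\log N\rceil$ and $\alpha_2(N)=\log^*N$, and $\alpha_j(N)\le3$ once $j$ reaches the inverse Ackermann function of $N$.

**Theorem 1.1 (Spanners Tolerating Local Faults).** Let $0<\epsilon<\frac12$ and $\dim$ be constants. For every integer $1\le h\le\lceil\log N\rceil$, there is an $(m,k,f)$-tolerant $(1+\epsilon)$-spanner with hop-diameter $O(h)$, maximum degree
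$$O\big(k+N^{1/h}+f\,\alpha_h(N)\big),$$
and lightness
$$O\big(k^2+(f+1)\,(h+\min\{m,kh\})\,N^{1/h}\big).$$
The hidden factor is $\epsilon^{-O(\dim)}$ in the degree and lightness, and $O(\dim)$ in the hop-diameter.

Every term is necessary, up to a constant factor in $h$, already on the line.

**Theorem 1.2 (Matching Lower Bounds).** Let $N\ge16$ and $h=O(\log N)$. Let $H$ be an $(m,k,f)$-tolerant $t$-spanner for $X$ with hop-diameter $h$.

1. If $X=\{1,\dots,n\}$, then $H$ has lightness $\Omega\big(k^2+(f+1)(h+\min\{m,kh\})N^{1/(4h)}\big)$.
2. If $X=\{4,4^2,\dots,4^n\}$ and $t\le2$, then $H$ has maximum degree $\Omega\big(k+N^{1/h}+f\alpha_{h+1}(N)\big)$.

For hop-diameter $\Theta(\log N)$, the optimal degree is thus $\Theta(k)$. It is attained together with the following optimal lightness.

| | no failed edges ($f=0$) | $k$ failed edges per point ($f=k$) |
|---|---|---|
| $k$ failed points in total ($m=k$) | $\Theta(k^2+\log N)$ | $\Theta(k^2+k\log N)$ |
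| $k$ failed neighbors per survivor ($m=n$) | $\Theta(k^2+k\log N)$ | $\Theta(k^2\log N)$ |

*Research Background.* Without faults, Elkin and Solomon [ES13] achieved constant degree with logarithmic hop-diameter and lightness, and gave a tradeoff for smaller hop-diameters. The corresponding lightness lower bound is due to Dinitz, Elkin and Solomon [DES08].

In the $(k,k,0)$ model with hop-diameter $O(\log n)$, Chan, Li and Ning [CLN12] obtained degree $O(k^2)$ and lightness $O(k^3\log n)$. The lightness was reduced to $O(k^2\log n)$ in [CLNS15]. Solomon [Sol14] obtained degree $O(k)$ and lightness $O(k^2+k\log n)$, the best published combination we know of. Le, Solomon and Than [LST23] obtained degree $O(k)$ and lightness $O(k^2)$ with no bound on hops. This matches the $\Omega(k^2)$ lower bound of [CZ04].

Edge faults of bounded degree were introduced to spanners by Bodwin, Haeupler and Parter [BHP24]. For such faults, Biniaz, De Carufel, Maheshwari and Smid [BDMS24] gave $(1+\epsilon)$-spanners with $O(fn)$ edges in Euclidean space and $O(f^2n)$ edges in doubling metrics. Theorem 1.1 with $k=f$ improves the latter to $O(fn)$, while also bounding degree, hops and weight. Locally bounded vertex faults are familiar from reliable broadcast [Koo04].

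**Our Techniques.** We use the net tree with cross edges [CGMZ05], together with the incubators, zombies and single-sink spanners of [CLN12].

*Hordes.* We choose disjoint, well-separated cliques of $\Theta(k)$ points, called hordes. They are selected like the density nets of [CDG06], and play the role of the surrogate sets of [Sol14]. Two hordes can be joined by $O((a+1)(f+1))$ edges that withstand $a$ failed points on each side, together with all failed edges.

*Maximum Degree.* A horde cannot afford many such connections. We shortcut trees so that each subtree meets a number of shortcuts roughly proportional to its size. A horde can then hand its connections to helpers in its own subtree.

*Lightness.* As in [LST23], a light spanner identifies a part of the net tree on which expensive connections are affordable. Elsewhere we use weak connections, which the adversary may break. We show that each break costs only a constant number of extra hops, amortized.

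*Lower Bounds.* Both bounds come from finding $h+2$ consecutive layers that few edges skip, and destroying those edges by a legal pattern.

**Future Direction.** We do not determine the exact constant in the exponent of $N^{\Theta(1/h)}$, or the tradeoff for $h\gg\log N$. We also leave open whether the construction can be carried out in near-linear time.

## 2 Preliminaries

We assume $\dim\ge1$ and $\epsilon\le\frac1{10}$, and prove stretch $1+O(\epsilon)$, which suffices after rescaling $\epsilon$. In Sections 2–7, $O(\cdot)$ hides absolute constants and $O^*(\cdot)$ hides a factor $\epsilon^{-O(\dim)}$. Set
$$L:=w(\mathsf{MST}),\qquad K:=6k+1,\qquad b:=\lceil(\log N)/h\rceil,\qquad \rho:=2^b\le2N^{1/h}.$$
If $n<K$, the complete graph proves Theorem 1.1, so assume $n\ge K$. Scale the metric so that distinct points are at distance at least 2. Then $L\ge N$. Fix a Hamiltonian cycle of $X$ of weight at most $2L$.

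We write $B(x,r)$ for a closed ball. An *$r$-packing* has all pairwise distances greater than $r$, and an *$r$-net* of a set is a maximal $r$-packing in it.

**Fact 2.1 (Packings Are Small).** An $r$-packing in a ball of radius $R\ge2r$ has at most $(R/r)^{O(\dim)}$ points [GKL03]. Any $r$-packing has at most $\max\{1,2L/r\}$ points.

**Fact 2.2 (Light Spanners [BLW19], improving [Got15]).** Every finite metric of doubling dimension $\dim$ has a $(1+\epsilon)$-spanner of lightness $\epsilon^{-O(\dim)}$. Hence every subset of $X$ has a $(1+\epsilon)$-spanner of weight $O^*(L)$.

Let $\delta(x)$ be the least radius with $|B(x,\delta(x))|\ge K$.

**Lemma 2.3.** We have $|\delta(x)-\delta(y)|\le d(x,y)$ and $\sum_x\delta(x)\le2KL$. A ball of radius $R\ge2s$ contains at most $K(R/s)^{O(\dim)}$ points $x$ with $\delta(x)\ge s$.

**Proof.** The first claim is the triangle inequality. For the second, bound $\delta(x)$ by the length of the next $K-1$ edges of the cycle. For the third, take an $\frac s2$-net of the points in question. Each net point has fewer than $K$ points within distance $\frac s2$. ∎

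The function $A_j(x)$ is nondecreasing in both $j$ and $x$. For $j\ge1$ it satisfies $A_j(x+1)\ge2A_j(x)$. Since $A_{j+1}(3)=A_j(4)$, we also have $A_j(3)\ge2^j$.

## 3 Hordes Working with Connectors: Surviving Local Faults

A *horde* is a set of $K$ points on which the spanner contains a clique.

**Convention.** No construction below depends on the fault pattern. When analyzing paths in Sections 3–6, we fix a pattern and assume that *every horde contains at most $k$ failed points*. Lemma 7.1 shows that this is automatic.

We say that a set $Z$ *reaches* a set $Z'$, with given length and number of hops, if every survivor of $Z$ is joined to every survivor of $Z'$ by a surviving walk within these bounds.

**Hubs.** Scan the points in nondecreasing order of $\delta$. If an existing hub lies within distance $\delta(x)/\epsilon$ of $x$, let $c(x)$ be such a hub. Otherwise make $x$ a *hub* and set $c(x):=x$. Let $Y$ be the set of hubs. For every point $x$ and all distinct hubs $c,c'$,
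$$d(x,c(x))\le\delta(x)/\epsilon,\qquad \delta(c(x))\le\delta(x),\qquad \delta(c)<\epsilon\, d(c,c').\tag{1}$$

The $K$ points nearest to a hub $c$ form its horde $Z_c$. By (1), these hordes are disjoint. Also $\sum_{c\in Y}\delta(c)=O(L)$: compare $\delta(c)$ with the distance to the next hub on the cycle, or with $L$ if there is only one hub.

**Lemma 3.1 (Connectors).** Given $p$ disjoint hordes and an integer $0\le a\le k$, there is a graph on their union, the *connector of strength $a$*, with degree $O(f+p)$ and $O(p^2(a+1)(f+1))$ edges, such that the following holds.

If each of these hordes has at most $a$ failed points, then each reaches each in 6 hops inside the union, using connector and clique edges. If $p=2$, at most one hop passes between the two hordes.

**Proof.** We use one observation. Suppose two members of a set of $2f+1$ or more survivors are each adjacent to all other members. Then they are joined by a surviving path of at most two edges within the set. Indeed, if their own edge has failed, at most $2f-2$ of the other members are excluded as a midpoint.

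Since $K-k\ge2f+1$, this applies inside any horde. So for $p=1$ the connector is empty.

For $p\ge2$, number the *positions* of each horde $1,\dots,K$, and put $s:=\lceil(4f+2)/p\rceil\le2f+1$. Cover the positions $1,\dots,4a+1$ by disjoint consecutive blocks of $s$ positions. This is possible since $4a+s\le K$. The *column* of a block consists of the $ps$ points, over all $p$ hordes, whose positions lie in the block. Join each point of position at most $4a+1$ to the rest of its column. The degree and size bounds follow from $ps\le4f+2+p$.

At most $pa$ points fail. So at most $2a/s$ columns lose more than half their points, and these columns account for at most $2a$ positions. Given two hordes, at most $2a$ positions hold a failed point in one of them.

Hence some position among the first $4a+1$ holds a survivor in both hordes, and its column has at least $ps/2\ge2f+1$ survivors. Apply the observation in the first horde, then in this column, then in the second horde. ∎

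When a list of hordes has repetitions, we discard them before building its connector. Traversing an empty connector means staying put. By (1), traversing a connector between just two hub hordes $Z_c\ne Z_{c'}$ has length $(1+O(\epsilon))d(c,c')$.

## 4 Achieving Small Hop-Diameter and Degree on Trees

Let $T$ be a rooted forest, and let $T_v$ be the subtree rooted at $v$. A *shortcut set* is a set of pairs, each consisting of a node and a proper ancestor.

- It has *hop bound* $g$ if every node can climb to each of its ancestors using at most $g$ pairs.
- It has *density* $\beta$ if, for every $v$, at most $\beta|T_v|$ pairs have their lower end in $T_v$.

Steps 1 and 2 below follow the classical scheme of [Cha87, AS87], and Step 3 follows [SE10]. We give the details because we need the density bound.

**Lemma 4.1 (Shortcuts of Small Density).** A rooted tree with at most $N$ nodes, each having at most $\kappa$ children, has a shortcut set with hop bound $O(h)$ and density $O(\min\{\rho,\alpha_h(N)\})$, in which each node lies in $O(\kappa^2\rho)$ pairs.

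**Proof.** To *mark with threshold $s$*, process the nodes bottom-up. Mark $v$ if at least $s$ nodes of $T_v$, counting $v$, are connected to $v$ by paths of currently unmarked nodes. The components of unmarked nodes, called *pieces*, have fewer than $s$ nodes. Every $T_v$ has at most $|T_v|/s$ marked nodes.

The *marked forest* links each marked node to its nearest marked proper ancestor. A shortcut set of density $\beta$ in the marked forest has density $\beta/s$ in $T$. Shortcut sets of density $\beta$ in all the pieces together have density $\beta$ in $T$.

*Step 1. If all trees of a forest have at most $A_j(x)$ nodes, then hop bound $2j+1$ and density $(2j+2)x$ are attainable.*

We induct on $j$, and then on $x$. For $j=0$, take all ancestor pairs. For $x=0$, take none. Otherwise mark with threshold $s=A_j(x-1)$. The trees have at most $A_{j-1}(s)$ nodes. By induction, the marked forest has a set with hop bound $2j-1$ and density $2js$, which is density $2j$ in $T$.

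Pair each unmarked node with its nearest marked ancestor, if any. Pair each marked node with the fewer than $s$ ancestors that it reaches through unmarked nodes only. These two families have density 1 each. Now every vertical path containing a marked node takes at most $2j+1$ hops. Induction handles the pieces with density $(2j+2)(x-1)$.

*Step 2. If all trees have at most $A_h(x)$ nodes, then hop bound $O(h)$ and density $x+1$ are attainable.*

Mark with threshold $2h+2$, apply Step 1 to the marked forest, and add all tree edges.

*Step 3. In a tree with at most $N$ nodes, the tree edges and $O(\rho)$ further pairs per node give hop bound $O(h)$.*

We recurse on a connected subtree $C$ with at most one *special* node. Mark $C$ with threshold $\lceil|C|/\rho\rceil$. Take the marked nodes, the root and the special node, and close this set under lowest common ancestors. The resulting set $M$ has $O(\rho)$ nodes. Add all ancestor pairs within $M$.

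Each component of $C-M$ has fewer than $|C|/\rho$ nodes. By closure, at most one of its nodes has a child in $M$. Make that node special and recurse. The depth is $O(h)$.

Given a vertical path, consider the first set $M$ that meets it, and jump between its lowest and highest nodes in $M$. At most two subpaths remain, each attached by a tree edge. Each has an end that is the root or the special node of its component, and that end belongs to the next set $M$. So one jump and one tree edge reduce it to a single subpath of the same kind, one level deeper.

*Step 4.* Mark the given tree with threshold $\rho$. Apply Step 2 to the pieces with $x=\min\{\rho,\alpha_h(N)\}$, apply Step 3 to the marked forest, and add all tree edges. The hop bound is $O(h)$. The pairs from Step 3 have density $O(\rho)/\rho=O(1)$. Finally, pieces have fewer than $\rho$ nodes, and a node of the marked forest has $O(\kappa^2\rho)$ children. ∎

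**Lemma 4.2 (Climbing a Tree of Hordes).** Let $T$ be as in Lemma 4.1, with $\kappa=O^*(1)$. Suppose each node $v$ carries a horde $Z(v)$ and a number $R_v\ge\operatorname{diam}\bigcup_{u\in T_v}Z(u)$. Suppose the hordes are pairwise equal or disjoint, and none is carried by more than two nodes.

Then there is a graph on these hordes with degree $O^*(\rho^2+f\alpha_h(N))$ and weight $O^*(k(f+1)\rho^2\sum_vR_v)$ such that the following holds. Whenever $u\in T_v$, the horde $Z(u)$ reaches $Z(v)$ in $O(h)$ hops with length $O(\sum_wR_w)$, where $w$ ranges over the tree path from $u$ to $v$.

**Proof.** Take the shortcut set of Lemma 4.1, with its density rounded up to an integer $\beta$. To each end of each pair, located at a node $v$, assign a *helper* in $T_v$, so that no node helps more than $2\beta$ ends. A bottom-up greedy assignment succeeds. When $v$ is processed, only ends located in $T_v$ have used helpers in $T_v$, and there are at most $2\beta|T_v|$ such ends.

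Build the following connectors of strength $k$.

- For each pair, connect the hordes of its two helpers.
- For each node $v$, build one connector on $Z(v)$ and the hordes of the helpers of all ends at $v$.

Each horde lies in $O(\beta)$ connectors, each on $O^*(\rho)$ hordes. So the degree is $O^*(\beta(f+\rho))$. The connector of $v$, and those of the pairs with upper end $v$, have $O^*(k(f+1)\rho^2)$ edges in total, each of length at most $R_v$. A pair with upper end $v$ is traversed through three connectors, in $O(1)$ hops of length at most $R_v$. ∎

## 5 Achieving Small Lightness via Armored Incubators

The following lemma is the main result of this section. It is vacuous unless $|Y|\ge2$, which we assume.

**Lemma 5.1 (Spanner for Hubs).** There is a graph $H_Y$ with degree $O^*(\rho^{O(\dim)}+f\alpha_h(N))$ and weight
$$O^*\big((f+1)(h+\min\{m,kh\})\rho^{O(\dim)}L\big)$$
in which, for all distinct hubs $x,y$, the horde $Z_x$ reaches $Z_y$ in $O(h)$ hops with length $(1+O(\epsilon))d(x,y)$.

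### 5.1 Construction

**Incubator Graph.** Put $r_i:=4^i$ and $Y_0:=Y$. Let $Y_i$ be an $r_i$-net of $Y_{i-1}$, and stop at the first level $\tau$ with $|Y_\tau|=1$. Then $|Y_i|r_i=O(L)$ for every $i\le\tau$.

An *incubator* is a pair $(u,i)$ with $u\in Y_i$. For $i<\tau$, a *tree edge* joins it to its parent $(v,i+1)$, where $v$ is a point of $Y_{i+1}$ nearest to $u$. A *cross edge*, of length $d(u,v)$, joins distinct incubators $(u,i)$ and $(v,i)$ whenever $d(u,v)\le21r_i/\epsilon$. Every incubator has $O^*(1)$ edges.

Write $x^i$ for the level-$i$ ancestor of $(x,0)$. The *cluster* $C$ of $(u,i)$ is the set of hubs $x$ with $x^i=(u,i)$. It satisfies
$$Y\cap B(u,r_i/6)\subseteq C\subseteq B(u,\tfrac43r_i).\tag{2}$$
The second inclusion is a geometric sum. The first is trivial for $i=0$. For $i\ge1$, if $d(x,u)\le r_i/6$, then the point of $x^{i-1}$ is within $r_i/2$ of $u$. So its nearest point in $Y_i$ is $u$.

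**Chains and Zombies.** Contract every tree edge that leads to an only child, and call the resulting nodes *chains*. There are at most $2|Y|\le N$ chains, and all incubators of a chain have the same cluster.

Each chain receives a hub from its cluster as its *zombie*. A leaf receives its own hub. Any other chain receives the leftmost leaf below its second child. Thus a hub is the zombie of at most two chains. The horde of an incubator is the horde of its chain's zombie.

**Armor.** Set $\sigma:=\tau$ if $b>h$, and $\sigma:=\min\{\tau,\lfloor\log_4(L/N)\rfloor\}$ otherwise. Then $\tau-\sigma=O(\log N)$.

Let $G$ be a $(1+\epsilon)$-spanner of $Y$ of weight $O^*(L)$. A level-$i$ incubator is *armored* if $i\le\sigma$, or if its cluster contains an endpoint of an edge of $G$ of length at least $r_i$.

**Lemma 5.2.** Only $O^*(1)$ edges leave any chain, and each chain contains at most two unarmored incubators.

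**Proof.** Suppose $(u,i)$ and $(u,i+q)$ lie in one chain, with cluster $C$. By (2), all hubs outside $C$ are farther than $r_{i+q}/6$ from $u$. So $(u,i)$ has a cross edge only if $q=O(\log(1/\epsilon))$. This proves the first claim.

If $q\ge2$, then $i<\tau$, so $C\ne Y$ and some edge of $G$ leaves $C$. Its length exceeds $r_{i+2}/6-\frac43r_i>r_i$. Hence $(u,i)$ is armored. ∎

**The Graph $H_Y$.** Put $a:=\min\{k,\lceil mb/h\rceil\}$. The graph has three parts.

1. *Low trees.* For each chain meeting level $\sigma$, apply Lemma 4.2 to the tree of chains rooted there. Take $R_v=2\delta(c)$ for the leaf of a hub $c$, and $R_v=4r_i$ for a non-leaf chain with lowest level $i$. These values are valid by (1) and (2).
2. *Edges.* For each tree or cross edge, connect the hordes of its ends. Use strength $k$ if at least one end is armored, and strength $a$ otherwise.
3. *Elevators.* For each incubator at a level $i\in\{\sigma+b,\sigma+2b,\dots\}$, build a connector of strength $a$ on its horde and the hordes of its $\rho^{O(\dim)}$ descendants at level $i-b$.

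### 5.2 Degree and Weight Analysis

An elevator is empty if one chain spans both its top and its bottom. So a chain takes part in at most two nonempty elevators, and a horde in at most four. By Lemma 5.2, a horde lies in $O^*(1)$ nonempty connectors of part 2. Together with Lemmas 3.1 and 4.2, this gives the degree bound.

For the weight, give a tree edge the level of its lower end, and a chain its lowest level. By (1) and (2), a nonempty connector of part 2 or 3 at level $i$ has edges of length $O(r_i/\epsilon)$.

*Levels at most $\sigma$.* We sum $r_i$ over the non-leaf chains and the edges between chains at these levels. There are $O^*(N)$ such items, so those with $r_i\le L/N$ contribute $O^*(L)$. Other items occur only if $b>h$. They then occupy $O(\log N)=O(b^2)$ levels, each contributing $O^*(L)$. Leaves contribute $\sum_c2\delta(c)=O(L)$. So the low trees and these edges have weight $O^*(k(f+1)\rho^2b^2L)$.

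*Armored incubators above $\sigma$.* An edge $e$ of $G$ armors at most two incubators at each level with $r_i\le w(e)$. So their values $r_i$ sum to $O(w(G))$, and their edges cost $O^*(k(f+1)L)$.

*Remaining connectors.* These have strength $a$ and occupy $O(\log N)=O(bh)$ levels. Each level costs $O^*((a+1)(f+1)\rho^{O(\dim)}L)$.

The weight bound follows from $k\le\min\{m,kh\}$, $b\le\rho$ and $(a+1)h\le2h+b\min\{m,kh\}$.

### 5.3 Routing around Damage

The next proof uses a one-dimensional form of the amortized analysis of smooth quadtrees [BY17].

**Lemma 5.3 (Detours Are Short).** Let $x\ne y$ be hubs with $\ell:=\lfloor\log_4(\epsilon\, d(x,y))\rfloor>\sigma$. Suppose $t$ unarmored incubators are declared *damaged*. Then the incubator graph has a simple path from $x^\sigma$ to $y^\sigma$ that avoids them, stays at levels at least $\sigma$, and has the following properties.

1. It has $O(t+1)$ cross edges and $O(t+\log N)$ tree edges.
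2. Its cross edges have total length at most $(1+O(\epsilon))d(x,y)$.
3. The values $r_i$ of its incubators sum to $O(\epsilon)\,d(x,y)$.

**Proof.** By (2), $\ell<\tau$. Let $Q$ be a shortest $x$–$y$ path in $G$, and let $D$ be its length. Place its vertices in $[0,D]$ by arclength.

For $\sigma\le i\le\ell$, partition $[0,D]$ into *level-$i$ intervals* of length $\lambda_i:=4^{i-\ell}D$, half-open except for the last one. Then
$$r_i/\epsilon\le\lambda_i\le5r_i/\epsilon.$$
A *tiling* is a partition of $[0,D]$ into such intervals. It is *smooth* if the levels of adjacent tiles differ by at most one. *Splitting* a tile replaces it by its four quarters.

*The initial tiling.* Split $[0,D]$, and keep splitting the first and last tiles until they have level $\sigma$. The result is smooth and has at most 8 tiles per level. Each tile has a neighbor of its own level.

Call a level-$i$ interval *blocked* in either of the following cases.

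- (B1) Some vertex $q$ of $Q$ within arclength $r_i$ of the interval has $q^i$ damaged.
- (B2) The interval is an initial tile, and some level-$i$ incubator is damaged.

Subpaths of $Q$ are shortest paths in $G$. So by (2), the vertices of $Q$ in one level-$i$ cluster span arclength less than $3r_i$. Since $5r_i<\lambda_i$, a damaged incubator blocks at most two intervals through (B1). Hence at most $10t$ intervals are blocked, and all have level above $\sigma$.

*Removing blocked tiles.* While some tile $I$ is blocked, perform the following round. Let $i$ be the level of $I$. On each side of $I$, take the maximal sequence of consecutive tiles with levels $i+1,i+2,\dots$. Split $I$ and both sequences. This preserves smoothness, and there are at most $10t$ rounds.

Call a tile *critical* if it has one neighbor of higher level and one of lower level. Initially no tile is critical. In a round, all but at most three of the split tiles are critical. The new tiles are not critical, and only the two tiles bordering the split range can become critical. So the number of splits is at most five times the number of rounds.

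The final tiling therefore has $O(t+\log N)$ tiles. None is blocked, and only $O(t)$ are not initial. Its first and last tiles still have level $\sigma$.

*Building the path.* Divide the final tiling into $O(t+1)$ *segments*. Each non-initial tile is a segment, and so is each maximal run of initial tiles within one half of $[0,D]$. The *waypoints* are the first and last vertices of $Q$ in each segment that contains a vertex.

Let $p,q$ be consecutive waypoints, at arclength $s$ from each other, in tiles of levels $i,i'$. Let $j\ge\max\{i,i'\}$ be least with $4\lambda_j\ge s$. Climb from $p^i$ to $p^j$, cross to $q^j$ unless $p^j=q^j$, and descend to $q^{i'}$. The cross edge exists because $s+\frac83r_j\le21r_j/\epsilon$.

We check that this walk avoids damage.

- Suppose $p,q$ lie in one non-initial tile. Then $i=i'=j$, and (B1) applies.
- Suppose $p,q$ lie in one run of initial tiles. In each half, the initial tiles of level at most $l$ have total length at most $4\lambda_l$. So $j=\max\{i,i'\}$. Every level between $i$ and $i'$ occurs in the run, and is free of damage by (B2).
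- Otherwise $\{p,q\}$ is an edge of $G$ of length $s$. If $s\ge r_j$, all incubators used are armored. If $s<r_j$, then $s<\lambda_{j-1}$, so minimality gives $j=\max\{i,i'\}$, say $j=i'$. Also $i\ge j-1$, since otherwise a whole tile of level $j-1$ would lie between $p$ and $q$. So only $p^i,p^j,q^j$ are used, and (B1) applies to each.

*Counting.* Suppose there are $g$ tiles from that of $p$ to that of $q$, inclusive. Smoothness and a geometric sum give $j\le\min\{i,i'\}+g-1$. So this step uses at most $2(g-1)$ tree edges, and Property 1 follows.

If $j>\max\{i,i'\}$, then $s>4\lambda_{j-1}=\lambda_j$. Thus always $r_j\le\epsilon(\lambda_i+\lambda_{i'}+s)$. A tile contains at most two waypoints, so the values $r_j$ sum to $O(\epsilon D)$ over all steps. Each step has a cross edge of length at most $s+\frac83r_j$, and the scales of its incubators sum to $O(r_j)$. This gives Properties 2 and 3. Finally, erase cycles from the concatenated walk. ∎

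**Proof of Lemma 5.1.** It remains to route from $Z_x$ to $Z_y$. Put $\ell:=\lfloor\log_4(\epsilon\, d(x,y))\rfloor$.

If $\ell\le0$, use the cross edge between $(x,0)$ and $(y,0)$, which has strength $k$. If $0<\ell\le\sigma$, climb a low tree to the horde of $x^\ell$, take the cross edge to $y^\ell$, which has strength $k$, and descend. The climb and descent have length $O(r_\ell+\delta(x)+\delta(y))=O(\epsilon)\,d(x,y)$.

Now let $\ell>\sigma$. Then $\sigma<\tau$, so $b\le h$. The low trees take us to the horde of $x^\sigma$ and from the horde of $y^\sigma$, as before.

Call a hub horde *bad* if it has more than $a$ failed points. There are at most $h/b$ bad hordes, since either $a=k$ or $a\ge mb/h$. Declare an incubator damaged if it is unarmored and its horde is bad. By Lemma 5.2, the number of damaged incubators is $t\le4h/b$.

Take the path of Lemma 5.3. The connector of each of its edges works: either it has strength $k$, or neither of its hordes is bad. The tree edges of the path form $O(t+1)$ vertical subpaths. Whenever such a subpath spans the $b$ levels of an elevator, use the elevator instead, unless it is nonempty and contains a bad horde. At most $4h/b$ elevators are excluded, and the simple path needs each at most twice. So the number of hops is
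$$O\big((t+1)b+(t+\log N)/b+(h/b)\,b\big)=O(h).$$

A tree edge or elevator at level $i$ costs length $O(r_i)$. A level-$i$ cross edge of length $s$ costs $(1+O(\epsilon))(s+O(r_i))$. Properties 2 and 3 now give the stretch. ∎

## 6 Reaching the Hubs via Single-Sink Spanners

Each point $x$ *requests* the hub $c(x)$, and also every hub in a fixed $\epsilon\delta(x)$-net of $Y\cap B(x,2\delta(x)/\epsilon^2)$. So $x$ requests $O^*(1)$ hubs, all within distance $2\delta(x)/\epsilon^2$. By Lemma 2.3,
$$\sum_x\ \sum_{c\text{ requested by }x}d(x,c)=O^*(KL).\tag{3}$$
We group the requesters of a hub by distance, as [CLN12] does for portals.

**Lemma 6.1 (Serving Requests).** There is a graph $H_R$ with degree $O^*(k+\rho^2+f\alpha_h(N))$ and weight $O^*((k^2+k(f+1)\rho^2)L)$ such that the following holds. If $x$ requests $c$, then $\{x\}$ reaches $Z_c$ in $O(h)$ hops with length $(1+O(\epsilon))d(x,c)+O(\delta(c))$.

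**Proof.** Requesters inside $Z_c$ use its clique. Let $V$ be the set of the other requesters of $c$. A point $x\in V$ with $d(x,c)\in[\epsilon R,R]$ has $\delta(x)\ge\epsilon^3R/2$. By Lemma 2.3, there is an integer $\Gamma=O^*(1)$ such that, for every $R$, at most $(\Gamma-1)K$ points of $V$ lie in this ring.

Sort $V$ by distance from $c$, and cut it into groups $W_1,\dots,W_s$ of size $K$, the last possibly smaller. Put $W_j:=Z_c$ for $j\le0$, and let $d_j$ be the largest distance from $c$ to a point of $W_j$. The ring bound implies
$$d_{j-\Gamma}<\epsilon\, d(x,c)\qquad\text{for }j>\Gamma,\ x\in W_j.\tag{4}$$

Make $W_1,\dots,W_{s-1}$ hordes. For $1\le j\le s$, join every point of $W_j$ to every point of $W_{j-\Gamma}$. Over all hubs, these edges have degree $O^*(k)$ and, by (3), weight $O^*(k^2L)$.

For each $1\le j\le\Gamma$, apply Lemma 4.2 to the path whose hordes, from the leaf upwards, are $Z_c,W_j,W_{j+\Gamma},\dots$, using only indices below $s$. Give $W_i$ the number $2d_i$, and give the leaf $2\delta(c)$. Comparing each group with the next one gives
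$$\sum_{1\le i<s}d_i\le\frac1K\sum_{x\in V}d(x,c).$$
By (3), all the assigned numbers sum to $O^*(L)$ over all hubs. This proves the degree and weight bounds.

A survivor $x\in W_j$ has a surviving edge into $W_{j-\Gamma}$, because $K>k+f$. From there Lemma 4.2 leads to $Z_c$. By (4), the total length is at most
$$d(x,c)+O\Big(\delta(c)+\sum_{q\ge1,\ q\Gamma<j}d_{j-q\Gamma}\Big)\le(1+O(\epsilon))d(x,c)+O(\delta(c)).\qquad∎$$

## 7 $(m,k,f)$-Tolerant Spanners with Bounded Degree, Hop-Diameter and Lightness

The final spanner $H$ consists of the cliques on the hub hordes, the graphs $H_Y$ and $H_R$, and two more kinds of edges.

- *Cycle edges* join all of $Z_c$ to all of $Z_{c'}$, whenever $c,c'$ are consecutive hubs on the Hamiltonian cycle.
- *Direct edges* join $x$ and $y$ whenever $\min\{\delta(x),\delta(y)\}>\epsilon^2d(x,y)$.

We first justify the convention of Section 3.

**Lemma 7.1 (Every Horde Survives).** In any $(m,k,f)$-pattern for $H$ with at least one survivor, every horde has at most $k$ failed points.

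**Proof.** A horde has at most $k$ failed points if some survivor belongs to it or is adjacent to all of it. In that case the horde itself contains a survivor.

Every point $x$ either belongs to $Z_{c(x)}$ or is adjacent in $H_R$ to a whole horde. So the conclusion holds for at least one horde. It then passes along complete bipartite graphs between hordes. Those of Section 6, together with the cycle edges, connect all hordes. ∎

**Proof of Theorem 1.1.** *Stretch and hops.* Let $x,y$ be survivors with $\{x,y\}\notin F$ and $\delta(y)\le\delta(x)$. Write $D:=d(x,y)$. If $\delta(y)>\epsilon^2D$, use the direct edge.

Otherwise the hub $c:=c(y)$ satisfies $d(y,c)\le\epsilon D$ and $\delta(c)\le\epsilon^2D$. We choose a hub $c'$ requested by $x$.

- If $\delta(x)\le\epsilon^2D$, take $c':=c(x)$.
- If $\delta(x)>\epsilon^2D$, then $d(x,c)\le2\delta(x)/\epsilon^2$. So $x$ requests a hub $c'$ with $d(c',c)\le\epsilon\delta(x)\le\epsilon(D+\delta(y))\le2\epsilon D$.

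In both cases $\delta(c')=O(\epsilon D)$ and $d(x,c')+d(c',c)+d(c,y)\le(1+O(\epsilon))D$. Go from $x$ to $Z_{c'}$ by Lemma 6.1, on to $Z_c$ by Lemma 5.1 if $c'\ne c$, and then to $y$ by Lemma 6.1. This takes $O(h)$ hops and has length $(1+O(\epsilon))D$.

*Degree and weight.* The hub cliques and cycle edges have degree $O(k)$ and, by (1), weight $O(k^2L)$.

Fewer than $K$ direct edges at $x$ are shorter than $\delta(x)$. The others lead to points $y\in B(x,\delta(x)/\epsilon^2)$ with $\delta(y)>\epsilon^2\delta(x)$. By Lemma 2.3 there are $O^*(k)$ of these. So the direct edges have weight $O^*(k\sum_x\delta(x))=O^*(k^2L)$.

Adding Lemmas 5.1 and 6.1, we obtain the bounds of the theorem with $\rho^{C\dim}$ in place of $N^{1/h}$, for an absolute constant $C$. To finish, run the construction with
$$h':=\min\{\lceil C\dim\rceil h,\ \lceil\log N\rceil\}$$
in place of $h$. Then $\rho^{C\dim}\le2^{C\dim}N^{1/h}$ and $\alpha_{h'}(N)\le\alpha_h(N)$. ∎

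## 8 Matching Lower Bounds

Let $H$ be as in Theorem 1.2. Every point has more than $k$ neighbors, since otherwise failing them would isolate it. This gives degree $\Omega(k)$. On $\{1,\dots,n\}$ it also gives lightness $\Omega(k^2)$, because the edges at each point have total length $\Omega(k^2)$.

Suppose a set $U\subseteq X$ is partitioned into *layers* $U_0,\dots,U_{h+1}$. An edge of $H[U]$ *skips* $U_j$ if it joins a layer of smaller index to a layer of larger index.

**Lemma 8.1 (Destroying Skipping Edges).** Let $0<a\le k$ be real, and let $|U_0|,|U_{h+1}|\ge k$. Suppose each layer is skipped by at most $a(f+1)/24$ edges. Then there are a set $S\subseteq U$ and an edge set $F$ of maximum degree at most $f$ with the following properties.

1. Each layer contains at most $a/6$ points of $S$.
2. Each point of $U\setminus S$ has at most $k$ neighbors in $S$.
3. Some $x,y\in U\setminus S$ with $\{x,y\}\notin F$ have no path of at most $h$ edges in $H[U]-S-F$.

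**Proof.** Let $S$ consist of the points incident to more than $f/2$ skipping edges, and hence to at least $(f+1)/2$ of them. Let $F$ consist of the skipping edges with no end in $S$.

A skipping edge has at most one end in $U_j$. If it has one, it skips $U_{j-1}$ or $U_{j+1}$. So $|S\cap U_j|\cdot(f+1)/2\le a(f+1)/12$, which is Property 1.

A point of $U\setminus S$ has at most $f/2$ skipping edges, and its other neighbors in $U$ lie in three layers. So it has at most $f/2+a/2\le k$ neighbors in $S$.

Choose $x\in U_0\setminus S$. Since $a/6+f/2<k$, there is $y\in U_{h+1}\setminus S$ with $\{x,y\}\notin F$. No skipping edge survives, so any surviving path from $x$ to $y$ inside $U$ has more than $h$ edges. ∎

### 8.1 Lightness

**Proof of Theorem 1.2(1).** Put
$$a:=\max\{1,\min\{k,m/(h+2)\}\},\qquad R:=(N/4)^{1/(2h)},\qquad s_j:=kR^j.$$
Fix a center $z\in X$. For $1\le j\le2h$, *ring $j$* consists of the points whose distance from $z$ lies in $(s_{j-1},s_j]$. An edge *jumps* ring $j$ if it joins $B(z,s_{j-1})$ to $X\setminus B(z,s_j)$.

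We claim that the number of jumps, summed over all rings, exceeds $ha(f+1)/24$. Otherwise we can choose $h$ rings that are each jumped at most $a(f+1)/24$ times. Let $U_0:=B(z,k)$ and $U_{h+1}:=X\setminus B(z,n/4)$. Both have at least $k$ points. Group the rings into $h$ consecutive layers, each containing one chosen ring. An edge that skips a layer jumps its chosen ring.

Now apply Lemma 8.1 with $U=X$. If $a=1$, then $S$ is empty, and otherwise $|S|\le(h+2)a/6\le m$. So we obtain a legal pattern that violates the hop bound. This proves the claim.

An edge $e$ jumps ring $j$ for at most $6s_{j-1}$ centers, and only if $s_{j-1}<w(e)/(R-1)$. Summing over all centers and rings gives
$$\frac{n\,h\,a\,(f+1)}{24}\le\frac{6R}{(R-1)^2}\,w(H).$$
Since $N\ge16$, we have $R\ge N^{1/(4h)}$. Since $h=O(\log N)$, this is bounded away from 1, so $(R-1)^2/R=\Omega(R)$. Finally, $ha=\Omega(h+\min\{m,kh\})$ and the MST has weight $n-1$. ∎

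### 8.2 Maximum Degree

The Ackermann-type induction below is in the spirit of the lower bounds for range queries in [Yao82, AS87].

**Proof of Theorem 1.2(2).** Let $\Delta\ge k+1$ be the maximum degree. The hop bound gives $n\le(\Delta+1)^h$, so $\Delta=\Omega(N^{1/h})$. For the last term, put
$$a:=\frac k{h+2},\qquad \eta:=\frac{a(f+1)}{24},\qquad M:=\Big\lceil\frac{24(h+2)\Delta}{f+1}\Big\rceil.$$
For an integer $1\le u\le N$, let $P_u$ consist of the $uk$ smallest points. At most $\Delta uk\le Mu\eta$ edges touch $P_u$. Define $\Phi_0(u):=u+1$, and let $\Phi_{j+1}(u)$ be the result of applying $\Phi_j$ to $u+1$ a total of $Mu$ times.

*Claim.* If $\Phi_j(u)\le N$, there are integers $u=u_0<\dots<u_{j+1}\le\Phi_j(u)$ such that, for each $1\le i\le j$, at most $\eta$ edges join $P_{u_{i-1}}$ to $P_{u_{j+1}}\setminus P_{u_i}$.

The case $j=0$ is trivial. To pass from $j$ to $j+1$, set $\theta_0:=u+1$ and $\theta_{q+1}:=\Phi_j(\theta_q)$. The $Mu$ sets $P_{\theta_{q+1}}\setminus P_{\theta_q}$, for $0\le q<Mu$, are disjoint. So one of them receives at most $\eta$ edges from $P_u$. Apply the induction hypothesis to that $\theta_q$, and prepend $u$. This proves the claim.

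Suppose $\Phi_h(1)\le N$. Then Lemma 8.1 applies to the layers $U_0=P_{u_0}$ and $U_i=P_{u_i}\setminus P_{u_{i-1}}$. The resulting pattern is legal, since $|S|\le k$. A path of stretch at most 2 between two points of the prefix $U$ cannot leave $U$, because the next point is four times the largest point of $U$. This contradicts the hop bound. Hence $N<\Phi_h(1)$.

Next we show by induction that $2M\Phi_j(u)\le A_j(2Mu)$ for all $u\ge1$. This is clear for $j=0$. Since $M\ge4$, we have $2M(u+1)\le2^{Mu}\le A_{j+1}(Mu)$. Writing superscripts for iteration,
$$2M\Phi_{j+1}(u)\le A_j^{(Mu)}\big(2M(u+1)\big)\le A_j^{(Mu)}\big(A_{j+1}(Mu)\big)=A_{j+1}(2Mu).$$
Therefore $N<A_h(2M)$.

Let $z:=\lceil\Delta/(f+1)\rceil$. Then $2M\le144hz\le2^{z+8}A_{h+1}(3)\le A_{h+1}(z+11)$, and so $N<A_{h+1}(z+12)$. Since $\Delta\ge f+1$, we conclude that $\alpha_{h+1}(N)\le z+12\le14\Delta/(f+1)$. ∎
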